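\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\AEl}{\textup{(\textbf A$^{\mathrm{Ellip.}}$)}}
\newcommand{\ARe}{\textup{(\textbf A$^{\mathrm{Reg.}}$)}}

\title{Almost sure optimal hedging without admissibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

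\begin{document}
\maketitle

\begin{abstract}
We measure the quality of a discrete hedge by the number of trades times the quadratic variation of the hedging error. Gobet and Landon found an almost sure asymptotic lower bound $L^2$ for this product over a class of admissible sequences of strategies. We determine the best almost sure lower bound over \emph{all} sequences whose number of trades $N_n$ tends to infinity, in any continuous semimartingale market without redundant assets. It is a function $\Lambda(R)$ of $R=\limsup_n(\log n)/N_n$ alone, and it is attained for every $R\in[0,\infty]$. We have $\Lambda(0)=L^2$, whereas $L^2/49\le\Lambda(R)<L^2$ if $R$ and $L$ are positive. Thus the exact condition for the Gobet--Landon bound is $N_n/\log n\to\infty$. In dimension one, $\Lambda(R)=L^2\bigl(1-\sqrt{26R/21}+o(\sqrt R)\bigr)$ as $R\to0$.
\end{abstract}

\section{Introduction}

\textit{The problem.} An investor would like to hold $H_t$ units of $d$ assets with prices $S_t$, $0\le t\le T$, but trades only at finitely many stopping times. The position actually held is a step process $\xi$, with $N(\xi)$ trading dates and hedging error
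\[
Z_t=\int_0^t(H_s-\xi_s)\cdot\dd S_s .
\]
Write $Q(\xi)=\langle Z\rangle_T$ and, for a sequence of strategies, $N_n=N(\xi^n)$ and $Q_n=Q(\xi^n)$. When $H$ is the Delta of an option in an It\^o model with H\"older volatility, Gobet and Landon \cite[Theorem 3.1]{GL} proved that
\begin{equation}\label{eq:GL}
\liminf_{n\to\infty}N_nQ_n\ge L^2\qquad\text{a.s.},
\end{equation}
where $L$ is the explicit random variable \eqref{eq:L} below. Their sequences have to be \emph{admissible}. The position is reset to $H$ at each date. Moreover, for a deterministic square-summable sequence $(\varepsilon_n)$, the price moves by $O(\varepsilon_n)$ between dates, and $N_n=O(\varepsilon_n^{-2\rho})$ for a suitable $\rho<4/3$.

We look for the best almost sure lower bound when nothing of this kind is imposed. The answer depends on the sequence only through
\begin{equation}\label{eq:R}
R:=\limsup_{n\to\infty}\frac{\log n}{N_n}\in[0,\infty].
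\end{equation}
The reason is that a lower limit picks its indices with knowledge of the whole path. Choosing one strategy out of $n$ amounts to receiving $\log n$ units of information about the future, that is, $R$ units per trade.

\medskip
\textit{Literature background.} Fukasawa \cite{F11,F14} solved the corresponding problem for the product of expectations in dimension one, and Ando and Fukasawa \cite{AF} treated several dimensions with general positions. Cai, Rosenbaum and Tankov \cite{CRT} obtained lower bounds in probability for additive tracking costs, with continuous and nondegenerate coefficients. The almost sure theory starts with \cite{GL}. Gobet and Stazhynski \cite{GS18} extended \eqref{eq:GL} to a wide class of possibly degenerate Brownian semimartingales and proved that the bound is attained; in \cite{GS19} they attained it without prior knowledge of the model. These almost sure results concern admissible sequences of the above type. At the other extreme, Creutzig, M\"uller-Gronbach and Ritter \cite{CMR} let the dates depend on the whole path. For the $L_2$-approximation of Brownian motion they obtained almost sure upper and lower bounds of the same order, with different constants.

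Our contribution is as follows.
\begin{enumerate}
\item[(1)] We prove \eqref{eq:GL} on the event $\{N_n/\log n\to\infty\}$ for arbitrary dates, arbitrary positions and arbitrary continuous semimartingales $H$ and $S$, provided that no asset is redundant. A variant for degenerate markets contains \cite[Theorem 3.1]{GL}.
\item[(2)] We show that this growth condition is necessary. Beyond it, we find the optimal bound $\Lambda(R)$ in the whole range $0\le R\le\infty$.
\item[(3)] We show that hitting times of ellipsoids reach $L^2$ without any regularity of the coefficients.
\end{enumerate}
For $R>0$ our formula for $\Lambda(R)$ is variational, and we do not know a closed form. We give dimension-free estimates, and the exact first correction in dimension one.

Several ideas come from elsewhere. The function $\varphi$ of Section \ref{sec:compare} is the corrector used for small fixed transaction costs in \cite{AW,AMS}. The potential of Section \ref{sec:dual} is modelled on the log-optimal portfolio \cite[Chapter 16]{CT}, and its use together with Kraft's inequality follows the pointwise converse theorems of lossy compression \cite{Ko}. The Poisson selection in Lemma \ref{lem:F} is that of Li and El Gamal \cite{LE}.

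\medskip
\textit{Outline of the paper.} Section \ref{sec:2} defines $\Lambda$ through a problem for Brownian motion and collects our tools. Section \ref{sec:3} states and proves the main theorems. Section \ref{sec:4} contains the computation in dimension one. Three proofs are deferred to the Appendix.

\medskip
\textit{Notation used throughout the paper.}
\begin{itemize}
\item $|\cdot|$ is the Euclidean or operator norm, $\|\cdot\|$ the Hilbert--Schmidt norm and $^*$ the transpose. $\mathcal S^d_+$ is the cone of nonnegative-definite symmetric matrices, and $|x|_K^2=x^*Kx$ for $K\in\mathcal S_+^d$.
\item By \cite[Lemma 3.1]{GL}, for $K\in\mathcal S_+^d$ the equation
\[
2\tr(X)X+4X^2=K
\]
has a unique solution $X(K)\in\mathcal S_+^d$. It is continuous in $K$, and invertible if $K$ is. We put $\ell(K)=\tr X(K)$. Note that $2\ell X\le K\le6\ell X$.
\item $\Ent(\iota)=-\sum_j\P(\iota=j)\log\P(\iota=j)$ is the entropy of a discrete random variable $\iota$.
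\item $W$ is a standard Brownian motion, of dimension $d$ unless stated otherwise.
\end{itemize}

\textit{Model.} The filtration $(\F_t)$ satisfies the usual conditions, and $H$, $S$ are continuous $\R^d$-valued semimartingales on $[0,T]$. Choose a continuous increasing adapted clock $A$ with $\mathrm d\langle H\rangle=a\dd A$ and $\mathrm d\langle S\rangle=k\dd A$, and set
\begin{equation}\label{eq:L}
K_t=a_t^{1/2}k_ta_t^{1/2},\qquad L=\int_0^T\ell(K_t)\dd A_t .
\end{equation}
Since $\ell(s^2K)=s\ell(K)$ for $s\ge0$, $L$ does not depend on the clock. It is finite because $2\ell(K_t)^2\le\tr K_t\le\tr a_t\tr k_t$.

A \emph{strategy} $\xi$ consists of stopping times $0=\tau_0<\dots<\tau_N=T$, with $N$ a.s.\ finite, and of $\F_{\tau_i}$-measurable positions held on $(\tau_i,\tau_{i+1}]$. Its \emph{dates} are $\tau_0,\dots,\tau_{N-1}$, and $Q(\xi)=\int_0^T|H_t-\xi_t|_{k_t}^2\dd A_t$. It is a \emph{Delta strategy} if the position taken at each $\tau_i$ is $H_{\tau_i}$. Throughout, $\cT$ is either the class $\cT^{\Delta}$ of Delta strategies or the class $\cT^{\rm all}$ of all strategies. We treat the two cases together.

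The lower bound uses one of the following assumptions.
\begin{itemize}
\item[]\AEl\ A.s., $k_t$ is invertible for $\mathrm dA$-almost every $t$ such that $K_t\ne0$.
\item[]\ARe\ One can take $A_t=t$, with $a$ a.s.\ continuous on $[0,T)$ and $k$ a.s.\ H\"older continuous on $[0,T]$, of some fixed positive order.
\end{itemize}
The first one excludes redundant assets and always holds if $d=1$. The second one holds in the model of \cite{GL}, where $H_t=D_xu(t,S_t,Y_t)$, $k=\sigma\sigma^*$ and $a=D^2_{xx}u\,k\,D^2_{xx}u$. There $K$ has the same spectrum as $(\sigma^*D_{xx}^2u\,\sigma)^2$, so $L^2$ is the bound of \cite{GL}.

\section{A Brownian problem with side information and convergence results}\label{sec:2}

\subsection{Definition of the bound}

A \emph{Brownian strategy} on $[0,h]$ is a strategy $\zeta$ of the class $\cT$ for the target $W$, in the augmented filtration of $W$.

\begin{definition}
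A \emph{rule} $\rho$ consists of a horizon $h>0$, finitely many Brownian strategies $\zeta^j$ on $[0,h]$ with bounded positions and bounded numbers of dates, and an index $\iota$ which is a Borel function of the whole path $(W_t)_{t\le h}$. Its characteristics are
\[
\Sigma_\rho=\frac1h\,\E\int_0^h(W_t-\zeta_t^\iota)(W_t-\zeta_t^\iota)^*\dd t,\qquad
\nu_\rho=\frac{\E N(\zeta^\iota)}h,\qquad r_\rho=\frac{\Ent(\iota)}h .
\]
For $\theta\ge0$ and $0\le R<\infty$ we set
\[
\ell_\theta(K)=\inf_\rho\sqrt{\tr(K\Sigma_\rho)\,(\nu_\rho+\theta r_\rho)},\qquad
L_\theta=\int_0^T\ell_\theta(K_t)\dd A_t,\qquad
\Lambda(R)=\sup_{\theta\ge0}\frac{L_\theta^2}{1+\theta R},
\]
and $\Lambda(\infty)=L_0^2$. These quantities depend on the choice of $\cT$.
\end{definition}

The function $\ell_\theta(K)$ is upper semicontinuous in $(\theta,K)$ and nondecreasing in $\theta$, hence right-continuous in $\theta$. It depends on $K$ only through its spectrum, and $\ell_\theta(s^2K)=s\ell_\theta(K)$. Brownian scaling turns a rule with characteristics $(\Sigma,\nu,r)$ into one with characteristics $(s\Sigma,\nu/s,r/s)$. Therefore
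\begin{equation}\label{eq:lin}
\inf_\rho\bigl[\alpha\tr(K\Sigma_\rho)+\beta(\nu_\rho+\theta r_\rho)\bigr]=2\sqrt{\alpha\beta}\,\ell_\theta(K),\qquad\alpha,\beta>0.
\end{equation}

A \emph{dictionary} is a countable family of strategies with deterministic weights $w_j$ such that $\sum_je^{-w_j}\le1$. For fixed $K$ and $\theta$, put
\[
J_h(\zeta)=N(\zeta)+\int_0^h|W_t-\zeta_t|_K^2\dd t,\qquad F_h=\inf\E\inf_j\bigl[J_h(\zeta^j)+\theta w_j\bigr],
\]
where the outer infimum is over dictionaries of Brownian strategies on $[0,h]$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(i)] $2\ell_\theta(K)=\inf_hF_h/h=\liminf_{h\to\infty}F_h/h$.
\item[(ii)] If $\theta>0$ and $(\zeta^y)_{y\in[0,1)}$ is a measurable family of Brownian strategies on $[0,h]$, then
\[
2h\ell_\theta(K)\le-\theta\,\E\log\int_0^1e^{-J_h(\zeta^y)/\theta}\dd y .
\]
\item[(iii)] If $\theta>0$, $\Psi$ is integrable and $\E e^{(\Psi-J_h(\zeta))/\theta}\le1$ for every Brownian strategy $\zeta$, then $F_h\ge\E\Psi$.
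\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:F}.

\subsection{Comparison with the Gobet--Landon constant}\label{sec:compare}

Fix $K\neq0$, write $X=X(K)$ and $\ell=\ell(K)$, and let
\[
\varphi(x)=1-(1-|x|_X^2)_+^2\in[0,1].
\]
Then $\nabla\varphi(x)=4(1-|x|_X^2)_+Xx$. Since $X^2\le\ell X$, we have $|\nabla\varphi|^2\le64\ell/27$. On $\{|x|_X<1\}$ the equation for $X$ gives $\frac12\Delta\varphi(x)=2\ell-|x|_K^2$. Let $e=W-\zeta$. Applying the It\^o--Tanaka formula to the semimartingale $|e|_X^2$ between consecutive dates, we obtain
\begin{equation}\label{eq:id}
J_h(\zeta)=2\ell h+\int_0^h\nabla\varphi(e_t)\cdot\dd W_t+\Pi_h+\bigl[1+\varphi(e_{0+})-\varphi(e_h)\bigr],
\end{equation}
where
\begin{equation}\label{eq:Pi}
\Pi_h=\sum_{0<\tau_i<h}\bigl(1-\varphi(e_{\tau_i})+\varphi(e_{\tau_i+})\bigr)+\int_0^h\1_{\{|e_t|_X\ge1\}}\bigl(|e_t|_K^2-2\ell\bigr)\dd t .
\end{equation}
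The bracket in \eqref{eq:id} and all the terms of $\Pi_h$ are nonnegative.

\begin{proposition}\label{prop:ell}
For $K\ne0$ and $\theta>0$,
\[
\frac{\ell(K)}7\le\ell_0(K)<\ell(K),\qquad\Bigl(1-\frac{16}{27\theta}\Bigr)\ell(K)\le\ell_\theta(K)\le\ell(K).
\]
\end{proposition}

\begin{proof}
We estimate $F_h$ and use Lemma \ref{lem:F}(i). By \eqref{eq:id} and the bound on $\nabla\varphi$, Lemma \ref{lem:F}(iii) applies to the constant $\Psi=2\ell h-32\ell h/(27\theta)$. This gives the lower bound on $\ell_\theta$.

The Delta strategy which trades whenever $|e|_X=1$ has $\Pi_h=0$. Hence $\E J_h\le2\ell h+1$, and $\ell_\theta\le\ell$. Now delete from this strategy every date $\tau_i$ such that $i$ is odd, $\tau_{i+1}<h$ and $\tau_{i+1}-\tau_i\le1/(48\ell)$. On $(\tau_i,\tau_{i+1}]$ the new error satisfies $|e|_K^2\le6\ell|e|_X^2\le24\ell$, so each deletion lowers $J_h$ by at least $1/2$. The successive exit durations are i.i.d., have finite mean and are arbitrarily small with positive probability. So the expected number of deletions grows linearly in $h$. Deleting a \emph{prescribed} finite set of indices gives a Brownian strategy, and there are countably many such sets. Thus $\liminf F_h/h<2\ell$ for $\theta=0$, that is, $\ell_0<\ell$.

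Finally, cut $[0,h]$ into $\lfloor h/\delta\rfloor$ intervals $I$ of length $\delta=\sqrt{6/\tr K}\le\sqrt3/\ell$ and a remainder. Let $\mu_I=\min_y\int_I|W_t-y|_K^2\dd t$. Either $I$ has a date in its interior, or the position is constant on it. Hence $J_h\ge1+\sum_I1\wedge\mu_I$ for every strategy. For a scalar Brownian motion, $\min_y\int_0^1(W_t-y)^2\dd t$ has the law of $\sum_{i\ge1}G_i^2/(\pi i)^2$ with independent standard Gaussians $G_i$, so its mean is $1/6$ and its variance is $1/45$. Consequently $\E\mu_I=1$, $\E\mu_I^2\le9/5$ and $\E(1\wedge\mu_I)\ge\E(\mu_I-\mu_I^2/4)\ge11/20$. This gives $\ell_0\ge11/(40\delta)\ge\ell/7$.
\end{proof}

\begin{corollary}\label{cor:Lambda}
The function $\Lambda$ is nonincreasing, $\Lambda(0)=L^2$, $\Lambda(R)\to\Lambda(\infty)$ as $R\to\infty$, and
\[
\Lambda(R)\ge L^2\max\bigl\{1/49,\;1-2.2\sqrt R\bigr\}.
\]
On $\{L>0\}$ we have $\Lambda(R)<L^2$ for all $R>0$.
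\end{corollary}

\begin{proof}
We have $L/7\le L_\theta\le L$ and $L_\theta^2/(1+\theta R)\ge L^2(1-\frac{32}{27\theta}-\theta R)$. Optimizing in $\theta$ gives the lower bound and the value $\Lambda(0)$. For any $\theta_0>0$,
\[
L_0^2\le\Lambda(R)\le\max\bigl\{L_{\theta_0}^2,\;L^2/(1+\theta_0R)\bigr\}.
\]
The other claims follow, since $L_{\theta_0}\to L_0$ as $\theta_0\downarrow0$ and $L_0<L$ on $\{L>0\}$.
\end{proof}

\subsection{A dual potential}\label{sec:dual}

When we restrict a strategy to a short block of time, it has an arbitrary initial position and uses more information than the increments in the block. We therefore call \emph{relaxed strategy} a strategy for the target $W$, in any filtration for which $W$ is a Brownian motion, which belongs to $\cT$ except that its initial position is free. For an integer $b\ge2$ and $h=b^3$, define the truncated cost
\[
\widehat J(\zeta)=N(\zeta)-1+\int_0^h\bigl(|W_t-\zeta_t|_K^2\wedge b^2\bigr)\dd t .
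\]
The next result is the key to the lower bound. It compares the cost of every strategy with one fixed function of the path.

\begin{proposition}\label{prop:dual}
Let $K\ne0$, $\theta\ge0$ and $\eta>0$. There are an integer $b$ and a bounded Borel function $\Psi$ of $(W_t)_{t\le h}$, $h=b^3$, such that $\E\Psi\ge h(2\ell_\theta(K)-\eta)$ and, for every relaxed strategy $\zeta$ on $[0,h]$,
\[
\E\,e^{(\Psi-\widehat J(\zeta))/\theta}\le1\quad\text{if }\theta>0,\qquad\qquad\widehat J(\zeta)\ge\Psi\ \text{ a.s.}\quad\text{if }\theta=0 .
\]
\end{proposition}
The proof is in Appendix \ref{app:dual}.

\subsection{Reduction to a Brownian basis and control of increments}\label{sec:red}

Freeze $H$ and $S$ after $T$, take $A_t=t+\tr\langle H\rangle_t+\tr\langle S\rangle_t$, and use $A$ as the new time. This continuous and strictly increasing time change preserves $\cT$, $N$, $Q$, $L$ and $L_\theta$. The horizon becomes the finite stopping time $\widehat T=A_T$. The densities $a,k$ have trace at most $1$ and vanish after $\widehat T$. We extend a strategy to $[0,\infty)$ by keeping its last position. Conversely, discarding the dates in $[\widehat T,\infty)$ leaves $Q$ unchanged and does not increase $N$.

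On the product with an auxiliary Wiener space we can write \cite[Theorem 3.4.2]{KS}
\[
H_t=H_0+V_t+\int_0^t\sigma_s\dd W_s,\qquad\sigma=a^{1/2},\qquad K=\sigma^*k\sigma,
\]
with $V$ continuous and of finite variation. Lower bounds proved on the product hold on the original space. An almost sure property of countably many strategies built on the product transfers as well. Indeed, for a date $\tau$ with position $y$ and a rational $t$, the variable $(\tau,y)\1_{\{\tau<t\}}$ and the event $\{\tau<t\}$ are, up to null sets, measurable with respect to $\F_t$ and the auxiliary path. By Fubini's theorem, fixing almost any auxiliary path gives strategies on the original space with the same property.

From now on $\lambda$ is an integer tending to infinity. We often use the following \emph{law of large numbers}. If for each $\lambda$ we are given $O(\lambda)$ martingale differences with uniformly bounded fourth moments, then their sum is $o(\lambda)$ a.s. Indeed, its fourth moment is $O(\lambda^2)$ by Burkholder's inequality, and the Borel--Cantelli lemma applies.

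Let $I$ be a bounded deterministic interval, $h>0$, and $\bar\sigma$ a constant matrix. Cut $I$ into $\lfloor\lambda|I|/h\rfloor$ \emph{blocks} $B=[s,s+h/\lambda]$ and a remainder. Set
\[
W^B_t=\sqrt\lambda\,(W_{s+t/\lambda}-W_s)\quad(t\le h),\qquad o_B=\sup_{t\in B}|H_t-H_s-\bar\sigma(W_t-W_s)| .
\]

\begin{lemma}\label{lem:osc}
A.s., $\limsup_\lambda\sum_Bo_B^2\le4\int_I\|\sigma_t-\bar\sigma\|^2\dd t$.
\end{lemma}

\begin{proof}
The sum of the squared oscillations of $V$ over the blocks tends to $0$, so by Minkowski's inequality we may assume $V=0$. The variables $\lambda o_B^2-4\lambda\int_B\|\sigma_t-\bar\sigma\|^2\dd t$ then have nonpositive conditional means, by Doob's inequality. Their fourth moments are bounded, by the Burkholder--Davis--Gundy inequality. Apply the law of large numbers.
\end{proof}

\section{Main results}\label{sec:3}

\subsection{Statements}

We begin with the lower bound.

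\begin{theorem}\label{th:lower}
Let $(\xi^n)_{n\ge1}$ be any sequence of strategies in $\cT$. Assume either
\begin{enumerate}
\item[(a)] \AEl; or
\item[(b)] \ARe, $\cT=\cT^\Delta$, and the mesh of $\xi^n$ tends to $0$ a.s.
\end{enumerate}
Then, a.s.\ on $\{N_n\to\infty\}$,
\begin{equation}\label{eq:theta}
\liminf_{n\to\infty}\,(N_n+\theta\log n)\,Q_n\ge L_\theta^2\qquad\text{for all }\theta\ge0 .
\end{equation}
Consequently, with the possibly random $R$ of \eqref{eq:R},
\[
\liminf_{n\to\infty}N_nQ_n\ge\Lambda(R)\qquad\text{a.s.\ on }\{N_n\to\infty\}.
\]
In particular, $\liminf_nN_nQ_n\ge L^2$ a.s.\ on $\{N_n/\log n\to\infty\}$.
\end{theorem}

Here are three consequences.
\begin{itemize}
\item Case (b) contains \cite[Theorem 3.1]{GL}. An admissible sequence has vanishing mesh \cite[Corollary 2.2]{GL}. Its sums of squared price increments tend to $\tr\langle S\rangle_T>0$ \cite[Proposition 2.3]{GL}, so $\liminf\varepsilon_n^2N_n>0$. Reorder the sequence so that $\varepsilon_n$ decreases, which does not affect a lower limit. Then $n\varepsilon_n^2\to0$. Thus admissibility forces $N_n/n\to\infty$, much more than we need.
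\item Under \AEl, if $N_n\to\infty$ in probability, then $(L^2-N_nQ_n)_+\to0$ in probability. Indeed, every subsequence has a further subsequence $(n_p)$ such that, a.s., $N_{n_p}\ge p$ for large $p$.
\item However slowly $N_n$ grows, the lower limit is at least $L^2/49$, in every dimension.
\end{itemize}

The next theorem shows that $L^2$ is reached in every continuous model.

\begin{theorem}\label{th:ellipsoid}
There are Delta strategies $\xi^n$, whose dates are hitting times of random ellipsoids by $H$ and dyadic times of the clock of Section \ref{sec:red}, such that a.s.\ the mesh tends to $0$ and
\[
N_n/n\to L,\qquad\limsup_{n\to\infty}nQ_n\le L .
\]
Under \AEl\ or \ARe, $N_nQ_n\to L^2$ a.s.
\end{theorem}

Finally, the bound $\Lambda(R)$ is optimal for every prescribed growth of the number of trades.

\begin{theorem}\label{th:sharp}
Let $(m_n)$ be a nondecreasing sequence of positive integers tending to infinity, and let $R=\limsup_n(\log n)/m_n\in[0,\infty]$. There is a sequence of strategies in $\cT$ with $N_n=m_n$ for all $n$ and
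\[
\liminf_{n\to\infty}N_nQ_n\le\Lambda(R)\qquad\text{a.s.}
\]
Under \AEl, equality holds a.s.
\end{theorem}

Together with Corollary \ref{cor:Lambda}, Theorems \ref{th:lower} and \ref{th:sharp} give the exact range of validity of \eqref{eq:GL}.

\begin{corollary}
Assume \AEl\ and $\P(L>0)>0$, and let $(m_n)$ be as in Theorem \ref{th:sharp}. Then \eqref{eq:GL} holds for every sequence in $\cT$ with $N_n\ge m_n$ if and only if $m_n/\log n\to\infty$.
\end{corollary}

When $R>0$, the indices at which the sequence of Theorem \ref{th:sharp} beats $L^2$ depend on the path, so a trader cannot select them in advance. The following example shows that, with redundant assets, neither restriction on the strategies in case (b) can be dropped.

\begin{example}
Let $W$ be scalar, $S=(W,\int W\dd W)$ and $H=(-W^2,W)$. Then \ARe\ holds and $L=6^{-1/2}\int_0^T|W_t|\dd t>0$, while $\int H\cdot\dd S=0$. The zero position, with any dates, has $Q=0$. The Delta strategy with dates $iTe^{-n}/n$, $0\le i<n$, has $Q_n=O(\sup_{t\le Te^{-n}}|H_t|^2)$, so $N_nQ_n\to0$ although $N_n=n$.
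\end{example}

\subsection{Proof of Theorem \ref{th:lower}}

We work in the setting of Section \ref{sec:red}. Fix $\theta\ge0$ and a dictionary $(\xi^j,w_j)$ in $\cT$. For a Borel function $\gamma:[0,\infty)\to\mathcal S_+^d$ with $|\gamma|\le1$ which vanishes after $\widehat T$, write $Q^\gamma(\xi)=\int_0^\infty|\gamma_t(H_t-\xi_t)|^2\dd t$. In Steps 1--3 we show that a.s., \emph{simultaneously for all such} $\gamma$,
\begin{equation}\label{eq:core}
\liminf_{\lambda\to\infty}\ \inf_j\Bigl[\lambda Q^\gamma(\xi^j)+\frac{N(\xi^j)+\theta w_j}\lambda\Bigr]\ge2\int_0^\infty\ell_\theta(\sigma_t^*\gamma_t^2\sigma_t)\1_{\{\det\gamma_t\ne0\}}\dd t .
\end{equation}

\textit{Step 1: One block.} A \emph{label} is a triple $z=(\bar\sigma,\bar\gamma,\eta)$ with $\bar\gamma\in\mathcal S_+^d$ invertible, $\bar K=\bar\sigma^*\bar\gamma^2\bar\sigma\ne0$ and $\eta>0$. Let $b,h,\Psi$ be given by Proposition \ref{prop:dual} for $(\bar K,\theta,\eta)$.

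Given a strategy $\xi$ and a block $B=[s,s+h/\lambda]$, we define a relaxed strategy $\zeta^B$ for $W^B$, in the filtration $(\F_{s+t/\lambda})_t$. Its dates are $0$ and the rescaled dates of $\xi$ in the interior of $B$; let $N_B$ be the number of the latter. A position $y$ of $\xi$ becomes $\sqrt\lambda\,(\bar\gamma\bar\sigma)^+\bar\gamma(y-H_s)$, where $^+$ is the Moore--Penrose inverse. If $\cT=\cT^\Delta$, we use this formula only for the initial position, and take the value of $W^B$ at the other dates. For almost every $t\in B$ we have
\[
\bigl|(W^B-\zeta^B)_{\lambda(t-s)}\bigr|_{\bar K}\le\sqrt\lambda\,|\bar\gamma(H_t-\xi_t)|+2\sqrt\lambda\,|\bar\gamma|\,o_B .
\]
For positions of the first kind this holds because $\bar\gamma\bar\sigma(\bar\gamma\bar\sigma)^+$ is the orthogonal projection onto the range of $\bar\gamma\bar\sigma$. For those of the second kind it is immediate. Squaring and truncating, we get
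\[
|W^B-\zeta^B|_{\bar K}^2\wedge b^2\le\bigl(\lambda|\bar\gamma(H_t-\xi_t)|^2\bigr)\wedge b^2+4b|\bar\gamma|\sqrt\lambda\,o_B .
\]
The last term is at most $\eta+4b^2|\bar\gamma|^2\lambda o_B^2/\eta$. Also $|\gamma_tx|\ge(1-|\bar\gamma^{-1}||\gamma_t-\bar\gamma|)_+|\bar\gamma x|$, so that
\[
|\bar\gamma x|^2\wedge b^2\le|\gamma_tx|^2+2b^2|\bar\gamma^{-1}||\gamma_t-\bar\gamma|\qquad\text{for all }x .
\]
Integration over $B$ yields
\begin{equation}\label{eq:block}
\frac{\widehat J(\zeta^B)}\lambda\le\frac{N_B}\lambda+\int_B\Bigl(\lambda|\gamma_t(H_t-\xi_t)|^2+\eta+2b^2|\bar\gamma^{-1}||\gamma_t-\bar\gamma|\Bigr)\dd t+\frac{4b^2h|\bar\gamma|^2}\eta\,o_B^2 .
\end{equation}

\textit{Step 2: All the entries at once.} Fix finitely many disjoint bounded intervals $I$ with rational endpoints, each carrying a label $z(I)$. Cut each of them into blocks according to its label. Write $\Psi_B=\Psi(W^B)$, and let $\zeta^{j,B}$ be obtained from $\xi^j$ as in Step 1.

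Suppose $\theta>0$. Proposition \ref{prop:dual} applies under $\P(\,\cdot\mid E)$ for each nonnull $E\in\F_s$, so it holds conditionally on $\F_s$. By successive conditioning,
\[
\E\sum_\lambda\lambda^{-2}\sum_je^{-w_j}\prod_Be^{(\Psi_B-\widehat J(\zeta^{j,B}))/\theta}<\infty .
\]
The double sum is thus a.s.\ finite, and there is a finite random variable $C$ such that
\[
\sum_B\widehat J(\zeta^{j,B})+\theta w_j\ge\sum_B\Psi_B-2\theta\log\lambda-C\qquad\text{for all }j\text{ and }\lambda .
\]
For $\theta=0$ this holds with $C=0$. The right side does not depend on $j$, and the law of large numbers applies to it. With \eqref{eq:block} and Lemma \ref{lem:osc}, we find that the left side of \eqref{eq:core} is at least $\sum_I\int_If_{z(I)}(\sigma_t,\gamma_t)\dd t$, where
\[
f_z(\sigma,\gamma)=2\ell_\theta(\bar K)-2\eta-2b^2|\bar\gamma^{-1}||\gamma-\bar\gamma|-\frac{16b^2h|\bar\gamma|^2}\eta\|\sigma-\bar\sigma\|^2 .
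\]
The exceptional null set does not depend on $\gamma$.

\textit{Step 3: Choice of the labels.} Taking $(\bar\sigma,\bar\gamma)=(\sigma,\gamma)$ and $\eta\to0$ shows that
\[
\sup_zf_z(\sigma,\gamma)_+\ge2\ell_\theta(\sigma^*\gamma^2\sigma)\1_{\{\det\gamma\ne0\}} .
\]
The functions $f_z$ are continuous, so by Lindel\"of's theorem some countable set of labels has the same supremum everywhere. Outside a single null set, Step 2 holds for all choices of rational intervals and of labels from this set. Fix such an $\omega$, a function $\gamma$ and labels $z_1,\dots,z_p$. Partition $[0,\widehat T]$ according to which of $0,f_{z_1},\dots,f_{z_p}$ is largest at $(\sigma_t,\gamma_t)$, and approximate the parts in measure by disjoint finite unions of rational intervals. The integrands are bounded, so the left side of \eqref{eq:core} is at least $\int_0^{\widehat T}\max_{i\le p}f_{z_i}(\sigma_t,\gamma_t)_+\dd t$. Letting $p\to\infty$ proves \eqref{eq:core}.

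\textit{Step 4: Conclusion in case} (a). Let $\theta\ge0$ and $\delta>0$ be rational. Apply \eqref{eq:core} to the sequence $(\xi^n)$ with $w_n=(1+\delta)\log n+\log(1+1/\delta)$ and $\gamma=k^{1/2}$. Its right side equals $2L_\theta$. On $\{N_n\to\infty,\ L_\theta>0\}$, evaluate it along $\lambda_n=\lceil(N_n+\theta w_n)/L_\theta\rceil\to\infty$. We get $\liminf\lambda_nQ_n\ge L_\theta$, that is,
\[
\liminf_{n\to\infty}\,(N_n+\theta w_n)Q_n\ge L_\theta^2 .
\]
Letting $\delta\to0$ gives \eqref{eq:theta} for rational $\theta$. For other $\theta$, take rationals $\theta'\downarrow\theta$ and use $L_{\theta'}\ge L_\theta$. If $R<\infty$, then $N_n+\theta\log n\le(1+\theta R+o(1))N_n$, and the bound $\Lambda(R)$ follows. If $R=\infty$, take $\theta=0$.

\textit{Step 5: Conclusion in case} (b). We return to the original time and absorb the degenerate weight into the target. Let $\widetilde H=\int k^{1/2}\dd H$. The following lemma is proved in Appendix \ref{app:reg}.

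\begin{lemma}\label{lem:reg}
Assume \ARe. A.s., for almost every $t_0$ such that $K_{t_0}\ne0$,
\[
\int_s^{s'}|H_t-H_s|_{k_t}^2\dd t\ \Big/\int_s^{s'}|\widetilde H_t-\widetilde H_s|^2\dd t\longrightarrow1\qquad\text{as }s'-s\downarrow0,\ s\le t_0\le s' .
\]
\end{lemma}

Let $\widetilde\xi^n$ be the Delta strategy for $\widetilde H$ with the dates of $\xi^n$. Fix $\delta\in(0,1)$. Let $E_p$ be the set of times $t_0$ such that, for all $n\ge p$, the above ratio is at least $1-\delta$ for the holding interval of $\xi^n$ containing $t_0$. The sets $E_p$ increase and cover almost all of $\{t:K_t\ne0\}$. Moreover,
\[
Q_n\ge(1-\delta)\int_{E_p}|\widetilde H_t-\widetilde\xi_t^n|^2\dd t,\qquad n\ge p .
\]
Apply \eqref{eq:core} to the target $\widetilde H$, with its own clock $\widetilde A$ and the weight $\gamma^2=\1_{E_p}(\mathrm dt/\mathrm d\widetilde A)I_d$. This weight is not adapted, which is allowed, and it is invertible wherever it is nonzero. The matrix $\mathrm d\langle\widetilde H\rangle/\mathrm dt=k^{1/2}ak^{1/2}$ has the spectrum of $K$. The argument of Step 4 therefore gives
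\[
\liminf_{n\to\infty}\,(N_n+\theta\log n)Q_n\ge(1-\delta)\Bigl(\int_{E_p}\ell_\theta(K_t)\dd t\Bigr)^2 .
\]
Let $p\to\infty$ and $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{th:ellipsoid}}

We use the time change of Section \ref{sec:red}. All integrals are over $[0,\widehat T]$.

\textit{Step 1: Piecewise constant ellipsoids.} Let $P$ be a predictable positive-definite process which is constant on each interval $(i2^{-p},(i+1)2^{-p}]$, with $P$ and $P^{-1}$ uniformly bounded. Consider the Delta strategy $\xi$ which trades at the times $i2^{-p}$ and whenever $q_t:=n|e_t|_{P_t}^2$ reaches $1$, where $e=H-\xi$. It has finitely many dates, since $H$ is continuous. As in \cite{GL}, It\^o's formula gives
\begin{align*}
\frac1n\sum_iq_{\tau_i}&=\int\tr(aP)\dd t+2\int Pe\cdot\dd H,\\
\frac1n\sum_iq_{\tau_i}^2&=n\int e^*\bigl(2\tr(aP)P+4PaP\bigr)e\dd t+4\int q\,Pe\cdot\dd H .
\end{align*}
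Both left sides equal $N(\xi)/n+O(1/n)$. The integrands against $H$ are uniformly $O(n^{-1/2})$. These integrals therefore tend to $0$ a.s., since on bounded time intervals the suprema of their martingale parts have fourth moments $O(n^{-2})$. Hence, a.s.,
\begin{equation}\label{eq:P}
\frac{N(\xi)}n\to\int\tr(aP)\dd t,\qquad\limsup_nnQ(\xi)\le\int\bigl(\tr(aP)+\mathcal D(a,k,P)\bigr)\dd t,
\end{equation}
where $\mathcal D(a,k,P)=\max_{|x|_P\le1}x^*(k-2\tr(aP)P-4PaP)x$. This function is continuous for $P$ positive-definite.

\textit{Step 2: Choice of $P$.} For $0<\eta\le1$ let $a_\eta=a+\eta I_d$, $K_\eta=a_\eta^{1/2}(k+\eta I_d)a_\eta^{1/2}$ and $P_\eta=a_\eta^{-1/2}X(K_\eta)a_\eta^{-1/2}$. By compactness, $P_\eta$ and $P_\eta^{-1}$ are bounded, and
\[
2\tr(a_\eta P_\eta)P_\eta+4P_\eta a_\eta P_\eta=k+\eta I_d .
\]
In particular $4\eta P_\eta^2\le2I_d$, so $\eta\tr P_\eta\le d\sqrt\eta$. The same equation gives $\mathcal D(a,k,P_\eta)\le6\eta\tr P_\eta$ and $\tr(aP_\eta)=\ell(K_\eta)-\eta\tr P_\eta$. These quantities converge uniformly to $0$ and $\ell(K)$ as $\eta\to0$.

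On each dyadic interval of length $2^{-p}$, replace $P_\eta$ by its average over the preceding one, and by $I_d$ on the first. The resulting process is of the kind used in Step 1, and it converges boundedly to $P_\eta$ for almost every $t$ as $p\to\infty$. We can thus choose such processes $P^{(i)}$, with dyadic levels tending to infinity, for which both integrals in \eqref{eq:P} tend to $L$ a.s.

\textit{Step 3: Diagonal argument.} Choose $n_1<n_2<\cdots$ so that, with probability at least $1-2^{-i}$, both relations in \eqref{eq:P} for $P^{(i)}$ hold within $2^{-i}$ for all $n\ge n_i$. Use $P^{(i)}$ for $n_i\le n<n_{i+1}$. The first assertion follows from the Borel--Cantelli lemma. It gives $\limsup N_nQ_n\le L^2$, and on $\{L>0\}$ the reverse inequality is Theorem \ref{th:lower} with $R=0$. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

Steps 1 and 2 take place in the setting of Section \ref{sec:red}.

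\textit{Step 1: A universal dictionary.} Fix a countable set $\mathcal R$ of rules whose characteristics are dense among those of all rules. A \emph{plan} $\pi$ is a finite partition of an interval $[0,T_1]$, $T_1$ an integer, into rational intervals, each carrying a rule $\rho\in\mathcal R$ and a rational matrix $\bar\sigma$. There are countably many plans, so we can choose numbers $c_\pi$ with $\sum_\pi e^{-c_\pi}\le1$.

Given $\pi$ and $\lambda$, cut each interval into blocks of length $h/\lambda$, where $h$ is the horizon of its rule. For each deterministic choice of indices $(j_B)$ with $\P(\iota=j_B)>0$, define a strategy as follows. On the block $B=[s,s+h/\lambda]$ it trades at the rescaled dates of $\zeta^{j_B}(W^B)$. Its position is the current value of $H$ if $\cT=\cT^\Delta$, and $H_s+\lambda^{-1/2}\bar\sigma\zeta^{j_B}(W^B)$ otherwise. At the start of each remainder it trades once, to $H$. This strategy belongs to $\cT$. We give it the weight
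\[
w=c_\pi+2\log(\lambda+1)-\sum_B\log\P(\iota=j_B).
\]
Together, these strategies form a dictionary.

For a given $\omega$, call $(q,\nu,r)\in\R_+^3$ \emph{reachable} if, for each $\delta>0$ and all large $\lambda$, some entry satisfies
\begin{equation}\label{eq:reach}
\lambda Q\le q+\delta,\qquad N\le\lambda(\nu+\delta),\qquad w\le\lambda(r+\delta).
\end{equation}
The reachable set is closed, and stable under increasing the coordinates.

Take a plan with $T_1\ge\widehat T(\omega)$, and denote its step functions by $\rho(t)$ and $\bar\sigma_t$. Consider the entry whose indices happen to be $j_B=\iota(W^B(\omega))$. By the law of large numbers, a.s.,
\[
N/\lambda\to\int_0^{T_1}\nu_{\rho(t)}\dd t,\qquad w/\lambda\to\int_0^{T_1}r_{\rho(t)}\dd t .
\]
Let $e_t^\lambda=(W^B-\zeta^{j_B}(W^B))_{\lambda(t-s)}$ on $B$, and $e_t^\lambda=0$ on the remainders. The law of large numbers shows that $\int|e_t^\lambda|^4\dd t$ stays bounded, and that $\int_Ie_t^\lambda(e_t^\lambda)^*\dd t\to\int_I\Sigma_{\rho(t)}\dd t$ for every rational interval $I\subset[0,T_1]$. Thus $e^\lambda(e^\lambda)^*\to\Sigma_{\rho(\cdot)}$ weakly in $L_2[0,T_1]$.

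On $B$ we have $|\sqrt\lambda(H_t-\xi_t)-\bar\sigma_te_t^\lambda|\le2\sqrt\lambda\,o_B$. The remainders contribute $o(1)$ to $\lambda Q$, by continuity of $H$. Let $\bar h$ be the largest horizon in the plan. Lemma \ref{lem:osc} and Minkowski's inequality give
\[
\limsup_\lambda\sqrt{\lambda Q}\le\Bigl(\int_0^{T_1}\tr(\bar\sigma_t^*k_t\bar\sigma_t\Sigma_{\rho(t)})\dd t\Bigr)^{1/2}+4\Bigl(\bar h\int_0^{T_1}\|\sigma_t-\bar\sigma_t\|^2\dd t\Bigr)^{1/2}.
\]
All this holds for every plan outside a single null set. Keeping $\rho(\cdot)$ fixed, we can refine the partition and let $\bar\sigma\to\sigma(\omega)$ in $L_2$. Hence, a.s., all the vectors
\begin{equation}\label{eq:vec}
\int_0^{T_1}\bigl(\tr(K_t\Sigma_{\rho(t)}),\ \nu_{\rho(t)},\ r_{\rho(t)}\bigr)\dd t
\end{equation}
are reachable.

\textit{Step 2: $(\Lambda(R'),1,R')$ is reachable for every finite $R'$.} Fix $\omega$ and $T_1\ge\widehat T(\omega)$. Let $\mathcal A$ be the closure of the set of points which dominate a vector \eqref{eq:vec}; all its points are reachable. If we alternate two step functions $\rho(\cdot)$ on intervals of length $1/p$ and let $p\to\infty$, then \eqref{eq:vec} tends to the midpoint of their two vectors. So $\mathcal A$ is convex. By \eqref{eq:lin} and the approximation used in Step 3 of the proof of Theorem \ref{th:lower},
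\[
\inf_{(q,\nu,r)\in\mathcal A}\bigl[\alpha q+\beta(\nu+\theta r)\bigr]=2\sqrt{\alpha\beta}\,L_\theta,\qquad\alpha,\beta,\theta>0 .
\]
Suppose that $(\Lambda(R'),1,R')\notin\mathcal A$. This point is then strictly separated from $\mathcal A$ by a linear form with nonnegative coefficients. Since $\mathcal A\subset\R_+^3$, we may increase them slightly to make them positive. Thus
\[
\alpha\Lambda(R')+\beta(1+\theta R')<2\sqrt{\alpha\beta}\,L_\theta
\]
for some $\alpha,\beta,\theta>0$. But the left side is at least $2\sqrt{\alpha\beta\,\Lambda(R')(1+\theta R')}\ge2\sqrt{\alpha\beta}\,L_\theta$, a contradiction.

\textit{Step 3: Enumeration.} We construct a sequence such that
\begin{equation}\label{eq:enum}
\liminf_{n\to\infty,\ N_n<m_n}m_nQ_n\le\Lambda(R)\qquad\text{a.s.},
\end{equation}
the lower limit being taken along a random infinite set of indices.

If $R=0$, let $(c_n)$ take each positive rational value infinitely often, and use at rank $n$ the strategy of Theorem \ref{th:ellipsoid} with index $\lceil m_n/c_n\rceil$. Along the ranks where $c_n$ equals a given $c>L(\omega)$, we have $N_n<m_n$ eventually and $\limsup m_nQ_n\le cL$. This proves \eqref{eq:enum}.

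If $R>0$, choose $n_p$ with $n_{p+1}\ge2n_p$ and $(\log n_p)/m_{n_p}\to R$. When $R=\infty$, choose them among the record indices of $(\log n)/m_n$. In both cases $m_n/m_{n_p}\to1$ uniformly for $n_p/2<n\le n_p$. The dictionary has at most $n_p/2$ entries of weight at most $\log(n_p/2)$. Place them all at ranks in $(n_p/2,n_p]$, and fill the unused ranks arbitrarily.

Take a finite $R'\in(0,R]$, $c\in(0,1)$, and $\delta>0$ with $c(1+\delta)<1$ and $c(R'+\delta)<R$. Apply \eqref{eq:reach} to $(\Lambda(R'),1,R')$ with $\lambda=\lfloor cm_{n_p}\rfloor$. For large $p$, the entry obtained has weight at most $\log(n_p/2)$, so it appears at some rank $n\in(n_p/2,n_p]$. It satisfies $N_n<m_n$ and $m_nQ_n\le(\Lambda(R')+\delta)/c+o(1)$. Let $\delta\to0$ and $c\to1$. Then take $R'=R$ if $R$ is finite, and let $R'\to\infty$ otherwise (Corollary \ref{cor:Lambda}). This proves \eqref{eq:enum}.

\textit{Step 4: Exactly $m_n$ dates.} Return to the original space and time. By the Borel--Cantelli lemma, there are deterministic $t_n\in(0,T)$ such that $m_n\sup_{s,t\in[t_n,T]}|H_t-H_s|^2\to0$ a.s. For $m_n\ge2$, keep those of the first $m_n-1$ dates of $\xi^n$ which precede $t_n$. Complete them to $m_n$ dates by equally spaced trades to $H$ in $[t_n,T)$, starting at $t_n$. For $m_n=1$, trade only at time $0$. On $\{N_n<m_n\}$ this increases $m_nQ_n$ by at most $o(1)$, so the inequality of the theorem follows from \eqref{eq:enum}. Equality under \AEl\ follows from Theorem \ref{th:lower}. \qed

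\section{An explicit computation in dimension one}\label{sec:4}

The order $\sqrt R$ in Corollary \ref{cor:Lambda} cannot be improved, and for one asset its coefficient can be computed.

\begin{theorem}
Let $d=1$. Then $\Lambda(R)=\kappa(R)L^2$ for a deterministic function $\kappa$ which does not depend on the model. For both choices of $\cT$,
\[
\kappa(R)=1-\sqrt{\frac{26}{21}\,R}+o(\sqrt R)\qquad\text{as }R\to0 .
\]
\end{theorem}

\begin{proof}
Take $K=6$, so that $X=\ell=1$, and write $\ell_\theta=\ell_\theta(6)$. By homogeneity $L_\theta=\ell_\theta L$, so $\kappa(R)=\sup_\theta\ell_\theta^2/(1+\theta R)$. We shall prove that
\begin{equation}\label{eq:exp}
2\ell_\theta=2-\frac{v+o(1)}{2\theta}\quad\text{as }\theta\to\infty,\qquad v=\frac{13}{21}.
\end{equation}
Since $\ell_\theta$ is nondecreasing, optimizing in $\theta$ then gives $\kappa(R)=1-\sqrt{2vR}+o(\sqrt R)$.

Let $g(x)=\varphi'(x)=4x(1-x^2)_+$. For $y\in[0,1)$, let $\zeta^y$ be the Delta strategy which trades at $0$ and whenever $W$ reaches a point of $y+\mathbb Z$ other than the current position. Put $e^y=W-\zeta^y$. For any relaxed strategy with error $e$, set
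\[
\psi_t=\int_0^1g(e_t^y)\dd y,\qquad\overline M_b=\int_0^b\psi_t\dd W_t,\qquad D_b=\int_0^b\bigl(g(e_t)-\psi_t\bigr)\dd W_t .
\]
The stochastic integral in \eqref{eq:id} is $\overline M+D$, and only $D$ depends on the strategy.

\textit{Step 1: $\E(g(e_t^y)-\psi_t)^2\to v$ as $t\to\infty$, uniformly in $y$.} Consider the reversed motion $W_{t-s}-W_t$, $s\le t/2$. With probability tending to one, its range reaches length $1$. Let $U$ be its maximum at that moment. A Brownian motion hits $z\in(0,1)$ before $z-1$ with probability $1-z$, so $U$ is asymptotically uniform on $(0,1)$. Let $z$ be the fractional part of $y-W_t$. Since $W_{t/2}$ is independent of the reversed motion, $(U,z)$ converges in total variation to a pair of independent uniform variables, uniformly in $y$.

The position at time $t$ is the last visited point of $y+\mathbb Z$. So $e_t^y=-z$ if $z<U$, and $e_t^y=1-z$ if $z>U$. Averaging over $z$ gives $\psi_t=\varphi(1-U)-\varphi(U)$. Hence the limit is
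\[
2\int_0^1(1-z)g(z)^2\dd z-\int_0^1\bigl(\varphi(1-z)-\varphi(z)\bigr)^2\dd z=\frac{116}{105}-\frac{17}{35}=\frac{13}{21}.
\]

\textit{Step 2: Upper bound.} For $\zeta^y$, only the first trade after time $0$ contributes to \eqref{eq:Pi}. Thus $J_b(\zeta^y)\le2b+\overline M_b+D_b^y+2$, and $\int_0^1D_b^y\dd y=0$. By Lemma \ref{lem:F}(ii),
\[
2b\ell_\theta\le2b+2-\theta\,\E\log(1+G),\qquad G=\int_0^1\bigl(e^{-D_b^y/\theta}-1+D_b^y/\theta\bigr)\dd y\ge0 .
\]
Take $b=\theta^{3/2}$. The variables $D_b^y/\sqrt b$ are uniformly sub-Gaussian and $\sqrt b/\theta\to0$. By Step 1, $\E G=(v+o(1))b/(2\theta^2)$ and $\E G^2=O(b^2/\theta^4)$. Since $\log(1+G)\ge G-G^2/2$, we get the upper bound in \eqref{eq:exp}.

\textit{Step 3: An exponential estimate on one window.} Fix $\delta>0$. The first visit of $W$ to $y+\mathbb Z$ occurs at a time of mean at most $1/4$. By Step 1, we can therefore fix $b$ so that
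\begin{equation}\label{eq:b}
\E\int_0^b\bigl(g(e_t)-\psi_t\bigr)^2\dd t\le(v+\delta/2)b
\end{equation}
whenever, for some $y$, the process $e$ agrees with $e^y$ after that visit. We claim that, for all large $\theta$ and all relaxed strategies on $[0,b]$,
\begin{equation}\label{eq:win}
\E\,e^{-(D_b+\Pi_b)/\theta}\le e^{(v+\delta)b/(2\theta^2)} .
\end{equation}
Suppose that this fails for a sequence of strategies with $\theta\to\infty$. By conditioning on events known at time $0$ and passing to a subsequence, we may assume that the initial errors converge uniformly to a constant $x\in[-\infty,\infty]$. With $\Pi'=\Pi_b\wedge1$, the left side of \eqref{eq:win} is at most
\[
1-\frac{\E\Pi'}\theta+\frac{\E(D_b+\Pi')^2}{2\theta^2}+O(\theta^{-3}).
\]
It follows that $\E\Pi'\to0$ and $\liminf\E D_b^2\ge(v+\delta)b$.

Realize all these strategies on one space with the same $W$, and pass to a subsequence along which $\Pi_b\to0$ a.s. By \eqref{eq:Pi}, at every date after $0$ we have $|e|\ge1-o(1)$ before the trade and $|e|=o(1)$ after it. Moreover, the time spent in $\{|e|\ge1\}$ tends to $0$.

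Suppose that certain dates converge to $s$, and that the positions taken there converge to $z$, with $|W_s-z|<1$. Let $s'$ be the next time at which $|W-z|=1$. The first property excludes a trade before $s'-o(1)$. A.s., $W$ crosses the level immediately after $s'$, so if $s'<b$ the second property forces a trade before $s'+o(1)$. The next date therefore converges to $s'$, and the next position to $W_{s'}$. If $|x|<1$, this induction starts from $s=0$, $z=-x$. If $|x|\ge1$, the second property forces a trade at a time $o(1)$, and the induction starts from $s=z=0$.

In both cases the errors converge almost everywhere to a process to which \eqref{eq:b} applies. By It\^o's isometry and bounded convergence, $\lim\E D_b^2\le(v+\delta/2)b$. This contradiction proves \eqref{eq:win}.

\textit{Step 4: Lower bound.} Cut $[0,h]$ into $p=\lfloor h/b\rfloor$ windows of length $b$ and a remainder. Define $\overline M^{(i)},D^{(i)},\Pi^{(i)}$ on the $i$th window, using the increments of $W$ there. By \eqref{eq:id}, every Brownian strategy satisfies $J_h\ge2pb+\sum_i(\overline M^{(i)}+D^{(i)}+\Pi^{(i)})$. By \eqref{eq:win} and successive conditioning, Lemma \ref{lem:F}(iii) applies to
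\[
\Psi=2pb+\sum_i\overline M^{(i)}-\frac{(v+\delta)pb}{2\theta}.
\]
Letting $h\to\infty$ in Lemma \ref{lem:F}(i), we get $2\ell_\theta\ge2-(v+\delta)/(2\theta)$ for all large $\theta$. This completes the proof of \eqref{eq:exp}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:F}}\label{app:F}

(i) A rule defines a dictionary with $w_j=-\log\P(\iota=j)$. So $\inf_hF_h/h\le2\ell_\theta$ by \eqref{eq:lin}.

Conversely, take a dictionary $(\zeta^j,w_j)_{j\ge1}$ with finite value, and an index $\iota$ which attains the inner infimum up to $\delta$. Gibbs' inequality gives $\Ent(\iota)\le\E w_\iota$. For $j\le p$, let $\zeta^{j,p}$ follow $\zeta^j$, but stop trading as soon as $\zeta^j$ would use more than $p$ dates or take a position of norm greater than $p$. If this happens at time $0$, let it hold $0$. Let $\zeta^{0,p}=0$, with a single date. Put $\iota_p=\iota$ on the event $E_p=\{\iota\le p,\ \zeta^{\iota,p}=\zeta^\iota\}$, and $\iota_p=0$ elsewhere. This defines a rule. We have $\P(E_p)\to1$ and
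\[
J_h(\zeta^{\iota_p,p})\le J_h(\zeta^\iota)+\1_{E_p^c}\int_0^h|W_t|_K^2\dd t,\qquad\Ent(\iota_p)\le\Ent(\iota)+\Ent(\1_{E_p}).
\]
Letting $p\to\infty$ and $\delta\to0$ gives $2h\ell_\theta\le F_h$; for $\theta=0$ the entropy plays no role. Finally, we can use a dictionary on each of $p$ consecutive intervals, adding the weights. This shows that $F_{ph}\le pF_h$, whence the second equality.

(ii) Denote the integral by $U$. Let $(y_n)$ be i.i.d.\ uniform and let $(\Gamma_n)$ be the arrival times of a unit Poisson process, independent of each other and of $W$. Given $W$, the points $\Gamma_ne^{J_h(\zeta^{y_n})/\theta}$ form a Poisson process of rate $U$. Since $\E\log\Gamma_1\le0$,
\[
\E\inf_n\bigl[J_h(\zeta^{y_n})+\theta\log\Gamma_n\bigr]\le-\theta\,\E\log U .
\]
The constant $c_0=\E\log\sup_n(n/\Gamma_n)$ is finite, because $\P(\Gamma_n<n/x)\le(e/x)^n$. For each value of $(y_n)$, the weights $(1+\delta)\log n+\log(1+1/\delta)$ make $(\zeta^{y_n})$ a dictionary. Therefore
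\[
2h\ell_\theta\le F_h\le(1+\delta)\bigl(-\theta\,\E\log U+\theta c_0\bigr)+\theta\log(1+1/\delta).
\]
Apply this on $[0,ph]$ to the concatenation of $p$ copies of the family, with independent parameters. This multiplies both $h$ and $\E\log U$ by $p$. Divide by $p$, let $p\to\infty$, and then let $\delta\to0$.

(iii) For any dictionary, $\exp\{(\Psi-\inf_j[J_h(\zeta^j)+\theta w_j])/\theta\}\le\sum_je^{-w_j}e^{(\Psi-J_h(\zeta^j))/\theta}$. The right side has mean at most $1$. Apply Jensen's inequality. \qed

\subsection{Proof of Proposition \ref{prop:dual}}\label{app:dual}

Call a relaxed strategy \emph{pure} if it is adapted to the augmented filtration of $W$. Put $\delta=b^{-1/2}$.

\textit{Step 1: Removing the truncation.} We show that there is a function $Y$ of the path, with $\E Y=o(h)$ as $b\to\infty$, such that every pure $\zeta$ can be turned into a Brownian strategy $\zeta'$ with
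\begin{equation}\label{eq:mod}
J_h(\zeta')\le(1+\delta)\widehat J(\zeta)+Y .
\end{equation}
Let $I_m=[mb,(m+1)b)$ for $0\le m<b^2$. Call $I_m$ \emph{idle} if it contains no date of $\zeta$; in particular $I_0$ is not idle. The strategy $\zeta'$ starts with position $0$. At each later date $\tau$ of $\zeta$ it takes the same position $y$ as $\zeta$, unless $|W_\tau-y|_K>b/2$, in which case it takes $W_\tau$. In addition, if $m\ge1$ and $I_{m-1}$ is idle, it trades to $W$ at the integer times of $I_m$ until the next date of $\zeta$. Then $\zeta'$ is adapted and belongs to $\cT$.

Consider first the part of $I_m$ governed by these additional trades. Its cost, trades included, is at most
\[
\chi_m=b+\int_{I_m}|W_t-W_{\lfloor t\rfloor}|_K^2\dd t .
\]
It is incurred only if $I_{m-1}$ is idle. In that case the truncated cost of $\zeta$ on $I_{m-1}$ is at least $\mu_{m-1}=\inf_y\int_{I_{m-1}}(|W_t-y|_K^2\wedge b^2)\dd t$. The total cost of these parts is thus at most $\delta\widehat J(\zeta)+\sum_m(\chi_m-\delta\mu_{m-1})_+$.

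At any other time $t\in I_m$, the last date $\tau$ of $\zeta$ lies in $I_{m-1}\cup I_m$ (with $I_{-1}=\varnothing$), and $\zeta'$ has not traded since. Let $O_m$ be the oscillation of $W$ on $I_{m-1}\cup I_m$ for the seminorm $|\cdot|_K$. If $\tau=0$, then $t<2b$ and the error is $W_t$. If $\tau>0$, we claim that
\[
|W_t-\zeta_t'|_K^2\le|W_t-\zeta_t|_K^2\wedge b^2+9O_m^2\1_{\{O_m>b/4\}} .
\]
Indeed, if $O_m>b/4$, then $|W_t-\zeta'_t|_K\le b/2+O_m\le3O_m$. If $O_m\le b/4$ and the position was kept, the two errors coincide and have size at most $3b/4$. If $O_m\le b/4$ and it was replaced, then $|W_t-\zeta'_t|_K\le b/4\le|W_t-\zeta_t|_K$. Hence \eqref{eq:mod} holds with
\[
Y=1+\int_0^{2b}|W_t|_K^2\dd t+9b\sum_mO_m^2\1_{\{O_m>b/4\}}+\sum_{m\ge1}(\chi_m-\delta\mu_{m-1})_+ .
\]
The first three terms have mean $o(b^3)$, since $O_m/\sqrt b$ has Gaussian tails. The variables $\chi_m/b$ are bounded in $L_2$. By scaling, $\mu_m/b^2$ stochastically dominates $\inf_y\int_0^1(|W_t-y|_K^2\wedge1)\dd t$, which is a.s.\ positive because $K\ne0$. So $\delta\mu_m/b\to\infty$ in probability, and the last sum also has mean $o(b^3)$.

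We now fix $b$ so large that $c:=(2h\ell_\theta-\E Y)/(1+\delta)>h(2\ell_\theta-\eta)$.

\textit{Step 2: The case $\theta=0$.} Let $\Psi$ be the infimum of $\widehat J$ over the countably many pure strategies whose dates and free positions are deterministic and rational. Then $0\le\Psi\le b^2h$. By density, $\widehat J(\zeta)\ge\Psi$ pathwise for every relaxed $\zeta$. Lemma \ref{lem:F}(i) and \eqref{eq:mod} give $\E\Psi\ge c$.

\textit{Step 3: The case $\theta>0$, pure strategies.} Let $\mathcal K$ be the convex hull of the variables $e^{-\widehat J(\zeta)/\theta}$ with $\zeta$ pure. Its elements take values in $(0,1]$, and it contains an element $U_0\ge e^{-b^2h/\theta}$, obtained by never trading after time $0$. For $U\in\mathcal K$, apply Lemma \ref{lem:F}(ii) with parameter $(1+\delta)\theta$ to the corresponding mixture of the strategies $\zeta'$. By \eqref{eq:mod},
\[
2h\ell_\theta\le2h\ell_{(1+\delta)\theta}\le-(1+\delta)\theta\,\E\log U+\E Y,\qquad\text{so that}\qquad-\theta\,\E\log U\ge c .
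\]
The last inequality extends to the $L_2$-closure $\overline{\mathcal K}$. Indeed, for $U\in\overline{\mathcal K}$ it holds for $(1-s)U+sU_0$ by bounded convergence. This variable is at least $(1-s)U$, and we let $s\downarrow0$.

The functional $U\mapsto\E\log U$ is concave and, by Fatou's lemma, upper semicontinuous on the weakly compact convex set $\overline{\mathcal K}$. It therefore attains its maximum at some $U_*$, and $\log U_*$ is integrable. For $U\in\mathcal K$ and $0<s\le1/2$, the variable $s^{-1}\log(1-s+sU/U_*)$ has nonpositive mean and is bounded below by $-2\log2$. Letting $s\downarrow0$, Fatou's lemma gives $\E(U/U_*)\le1$. Set $\Psi=(-\theta\log U_*)\wedge C$, with a constant $C$ so large that $\E\Psi\ge h(2\ell_\theta-\eta)$. Then the required inequality holds for all pure strategies.

\textit{Step 4: General filtrations.} Suppose first that the dates of a relaxed strategy $\zeta$ lie in a finite deterministic set $\{t_0<t_1<\cdots\}$. Let $\mathsf d_i$ be the decision taken at $t_i$: whether to trade and, if the position is free, which one to take. The increments of $W$ after $t_i$ are independent of the past. So the law of $\mathsf d_i$ given $(W,\mathsf d_0,\dots,\mathsf d_{i-1})$ depends on $W$ only through $(W_t)_{t\le t_i}$. Sample these kernels successively, using uniform variables independent of $W$. This represents the law of $(W,\zeta)$ as a mixture of the laws given by pure strategies, and the inequality follows from Fubini's theorem.

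For a general $\zeta$, delay each date to the next multiple of $h2^{-p}$. Merge the dates which coincide, keeping the last position, and drop those which reach $h$. In $\cT^\Delta$, use the value of $W$ at the new dates. The costs $\widehat J$ of these strategies converge pathwise to $\widehat J(\zeta)$ as $p\to\infty$, and Fatou's lemma concludes the proof. \qed

\subsection{Proof of Lemma \ref{lem:reg}}\label{app:reg}

The process $\gamma=k^{1/2}$ is $\alpha$-H\"older for some $\alpha\in(0,1)$. Write $H=H_0+V+M$, with $V$ of finite variation and $M$ a local martingale. Consider $t_0\in(0,T)$ at which $K_{t_0}\ne0$ and the total variation of $V$ has a finite derivative; the latter holds almost everywhere. Put $x=s'-s$. The variation of $V$ on $[s,s']$ is then $O(x)$. We have
\[
\gamma_t(H_t-H_s)-(\widetilde H_t-\widetilde H_s)=\gamma_t(M_t-M_s)-\int_s^t\gamma_r\dd M_r+O(x).
\]
It suffices to show that the right side is $O(x^{(1+\alpha)/2})$ uniformly in $t\in[s,s']$, and that
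\begin{equation}\label{eq:nondiff}
\int_s^{s'}|\widetilde H_t-\widetilde H_s|^2\dd t\ge x^{2+o(1)} .
\end{equation}

For the first claim, localize so that $a$ and the H\"older constant of $\gamma$ are bounded. The Burkholder--Davis--Gundy inequality with a large exponent and the Borel--Cantelli lemma show that a.s., for all large $p$, all $s_0\in2^{-p}\mathbb Z_+$ and all $t\in[s_0,s_0+2^{1-p}]$,
\[
|M_t-M_{s_0}|\le2^{-p(1-\alpha)/2},\qquad\Bigl|\int_{s_0}^t(\gamma_r-\gamma_{s_0})\dd M_r\Bigr|\le2^{-p(1+\alpha)/2}.
\]
If $2^{-p-1}<x\le2^{-p}$, then $[s,s']$ lies in one of these windows. The claim follows from
\[
\gamma_t(M_t-M_s)-\int_s^t\gamma_r\dd M_r=(\gamma_t-\gamma_{s_0})(M_t-M_s)-\int_s^t(\gamma_r-\gamma_{s_0})\dd M_r .
\]

For \eqref{eq:nondiff}, note that $\gamma a\gamma$ is continuous and nonzero at $t_0$. So some coordinate $\widetilde M$ of $\int\gamma\dd M$ is, near $t_0$, a Brownian motion run with a bi-Lipschitz clock. Fix $\delta\in(0,1/2)$. The oscillation of Brownian motion on an interval of length $x$ is smaller than $x^{1/2+\delta}$ with probability $O(e^{-cx^{-2\delta}})$. By the Borel--Cantelli lemma on dyadic intervals, for all small $x$ there is thus $t_1\in[s,s']$ with $|\widetilde M_{t_1}-\widetilde M_s|\ge cx^{1/2+\delta}$, where $c>0$ depends on $\omega$ and $t_0$. Since $\widetilde M$ is $(1/2-\delta)$-H\"older near $t_0$, half of this bound persists on a subinterval whose length is of order $x^{(1+2\delta)/(1-2\delta)}$. As $\delta$ is arbitrary, $\int_s^{s'}|\widetilde M_t-\widetilde M_s|^2\dd t\ge x^{2+o(1)}$. The finite variation part of $\widetilde H-\widetilde H_s$ has squared $L_2[s,s']$-norm $O(x^3)$, so \eqref{eq:nondiff} follows. \qed

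\begin{thebibliography}{99}
\bibitem{AMS} Altarovici, A., Muhle-Karbe, J. and Soner, H. M. (2015). Asymptotics for fixed transaction costs. \emph{Finance Stoch.} \textbf{19} 363--414.
\bibitem{AF} Ando, M. and Fukasawa, M. (2023). When to efficiently rebalance a portfolio. arXiv:2308.08745.
\bibitem{AW} Atkinson, C. and Wilmott, P. (1995). Portfolio management with transaction costs: An asymptotic analysis of the Morton and Pliska model. \emph{Math. Finance} \textbf{5} 357--367.
\bibitem{CRT} Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic lower bounds for optimal tracking: A linear programming approach. \emph{Ann. Appl. Probab.} \textbf{27} 2455--2514.
\bibitem{CT} Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley, Hoboken.
\bibitem{CMR} Creutzig, J., M\"uller-Gronbach, T. and Ritter, K. (2007). Free-knot spline approximation of stochastic processes. \emph{J. Complexity} \textbf{23} 867--889.
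\bibitem{F11} Fukasawa, M. (2011). Asymptotically efficient discrete hedging. In \emph{Stochastic Analysis with Financial Applications}. \emph{Progr. Probab.} \textbf{65} 331--346. Birkh\"auser, Basel.
\bibitem{F14} Fukasawa, M. (2014). Efficient discretization of stochastic integrals. \emph{Finance Stoch.} \textbf{18} 175--208.
\bibitem{GL} Gobet, E. and Landon, N. (2014). Almost sure optimal hedging strategy. \emph{Ann. Appl. Probab.} \textbf{24} 1652--1690.
\bibitem{GS18} Gobet, E. and Stazhynski, U. (2018). Optimal discretization of stochastic integrals driven by general Brownian semimartingale. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} 1556--1582.
\bibitem{GS19} Gobet, E. and Stazhynski, U. (2019). Model-adaptive optimal discretization of stochastic integrals. \emph{Stochastics} \textbf{91} 321--351.
\bibitem{KS} Karatzas, I. and Shreve, S. E. (1991). \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.
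\bibitem{Ko} Kontoyiannis, I. (2000). Pointwise redundancy in lossy data compression and universal lossy data compression. \emph{IEEE Trans. Inform. Theory} \textbf{46} 136--152.
\bibitem{LE} Li, C. T. and El Gamal, A. (2018). Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inform. Theory} \textbf{64} 6967--6978.
\end{thebibliography}

\end{document}
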